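\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dom}{dom}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CK}{{\mathcal K}}
\newcommand{\Knv}{\overline{K}_{nv}}
\newcommand{\sub}{\subseteq}

\title[Generic differentiability in weakly o-minimal fields]
{A short proof of generic differentiability in weakly o-minimal expansions of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Acosta, Halevi, Hasson, Johnson and
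Peterzil: in an expansion of an ordered field with a weakly o-minimal theory,
a definable unary function has, at all but finitely many points, a derivative
which is a definable nonvaluational cut. The proof consists of three
applications of one pigeonhole lemma about slopes of secants. It uses neither
the exchange property nor the monotonicity theorem.
\end{abstract}

\maketitle

\section{Introduction}

A theory of linearly ordered structures is \emph{weakly o-minimal} if, in each
of its models, every definable subset of the line has finitely many convex
components. The notion goes back to Dickmann \cite{Dic}, and its foundations
were laid by Macpherson, Marker and Steinhorn \cite{MMS}. For expansions of
ordered fields, they asked what can be said about differentiability of
definable functions, and whether algebraic closure has the exchange property.

Johnson \cite{Joh} proved exchange for weakly o-minimal theories of ordered
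fields, and showed by an example that a definable function can be nowhere
differentiable. In his example the difference quotients do converge, but to a
point of the Cauchy completion lying outside the field $K$. One should
therefore look for derivatives in $\Knv$, the set of definable nonvaluational
cuts (see Section \ref{s:prelim}). Differentiability in structures all of
whose definable cuts are nonvaluational had been treated by Tanaka and
Kawakami \cite{TK}. The general result, anticipated in \cite[\S 7]{Joh}, is
due to Acosta, Halevi, Hasson, Johnson and Peterzil \cite[Theorem 1]{AHHJP}.
We give a new proof of it (Theorem \ref{T:main}):

\begin{introtheorem}\label{T:intro}
Suppose that $\CK$ expands an ordered field $K$ and has a weakly o-minimal
theory. If $I\sub K$ and $f:I\to K$ is definable, then $f'(a)$ exists in
$\Knv$ for all but finitely many $a\in I$.

In particular, when $\CK$ is definably Cauchy complete, $f$ has a derivative
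in $K$ outside a finite set.
\end{introtheorem}

The proof in \cite{AHHJP} studies the one-sided derivatives as functions into
the set of definable cuts. It rests on two structure theorems for such
functions \cite[Theorem 2]{AHHJP} and on a local convexity theorem. These in
turn use exchange, the monotonicity theorem and the independent neighborhood
property.

None of these results is used here. We work with the $K$-valued difference
quotients $g_h(x)=(f(x+h)-f(x))/h$, and a cut appears only in the last lines
of the proof. The one tool is Lemma \ref{L:secants}: given sufficiently many
disjoint intervals $J_i$ of arguments and disjoint intervals $U_j$ of slopes,
there are $i,j$ such that no secant over $J_i$ has its slope in $U_j$. We
apply it three times, each time passing to a subinterval:
\begin{enumerate}
\item to $f$, showing that the $g_h$ are uniformly bounded;
\item to the $g_h$, showing that up to a given error $g_h(x)$ does not depend
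on $x$;
\item to $f$ again, showing that up to a given error it does not depend on the
small increment $h$ either.
\end{enumerate}

The argument directly gives \emph{strict} differentiability
\cite[Lemma 5.8]{AHHJP}, and is complete by the end of Section
\ref{ss:main}. As supplements, we deduce the theorem in several variables
\cite[Theorem 5.11]{AHHJP} and give a short proof of Johnson's exchange
theorem. We do not reprove the structure theorems for functions into cuts.

The idea of confronting the slopes of secants with weak o-minimality along a
line comes from the proof of \cite[Theorem 4.3]{AHHJP}, which builds on
\cite[Appendix A]{Joh}. That proof constructs, by a zigzag, a line that the
graph crosses infinitely often. We instead number the intersections of each
line with the graph. This gives a finite statement, uniform in definable
families, and the uniformity is what makes step (2) possible. We claim no
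novelty for the auxiliary Lemmas \ref{L:grid} and \ref{L:union}. They are
elementary relatives of the strong Erd\H{o}s--Hajnal property of distal
structures \cite{CS}, and of the uniformity statements
\cite[Lemma A.7]{Joh} and \cite[Lemma 3.6]{AHHJP}.

\subsection*{AI Statement} This note, including its proofs, was produced by an
AI system.

\section{Preliminaries and Notation}\label{s:prelim}

\textbf{Throughout, $\CK$ is an expansion of an ordered field $K$ whose theory
is weakly o-minimal.} No saturation is assumed, and definable sets may involve
parameters.

An \emph{interval} is always a set $[a,b]$ with $a<b$ in $K$, and a \emph{box}
is a product of intervals. Note that an interval contains any prescribed
finite number of pairwise disjoint intervals. The letters
$\epsilon,\delta,\eta,h$ denote positive elements of $K$, and ``for all small
$h$'' means ``for all $h\in(0,\delta)$, for some $\delta$''.

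We use weak o-minimality only through the following standard fact.

\begin{fact}\label{F:wom}
\begin{enumerate}
\item In a definable family of subsets of $K$, the number of convex components
is bounded. In particular, the finite members have bounded size, and each
infinite member contains an interval.
\item If finitely many definable sets together contain all small positive
elements of $K$, then one of them does. The same holds for all large elements.
\end{enumerate}
\end{fact}
\begin{proof}
If there were no bound in (1), compactness would give a definable set with
infinitely many convex components in an elementary extension. For (2), some
convex component of one of the sets has arbitrarily small positive
(respectively, arbitrarily large) elements.
\end{proof}

Our terminology for cuts is that of \cite{AHHJP}. A \emph{cut} is an initial
segment $C\sub K$ without a maximum. It is \emph{nonvaluational} if
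$C+\delta\neq C$ for every $\delta>0$. Cuts are ordered by inclusion, and
$c\in K$ is identified with $(-\infty,c)$. The nonvaluational cuts form an
ordered field $\widehat K$, the Cauchy completion of $K$, which contains $K$
as a dense subfield \cite{Sco}. All limits are taken in $\widehat K$. We write
$\Knv$ for the set of definable cuts in $\widehat K$, and call $\CK$
\emph{definably Cauchy complete} if $\Knv=K$.

\begin{notation}
For $g:K\to K$, distinct $x,y\in K$ and an interval $J$, let
\[
m_g(x,y)=\frac{g(y)-g(x)}{y-x},\qquad
S_g(J)=\{\pm m_g(x,y): x,y\in J,\ x\neq y\}.
\]
Thus $S_g(J)$ consists of the slopes of the secants of $g$ over $J$, together
with their negatives.
\end{notation}

\section{Two pigeonhole lemmas}

\subsection{Colorings of grids}

\begin{definition}
A \emph{definable family of colorings} of $K^n$ is a family of maps $\chi_e$
from $K^n$ to a fixed finite set, such that $\{(e,x):\chi_e(x)=s\}$ is
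definable for each color $s$. An \emph{$N$-grid} in $K^n$ is a choice of $N$
pairwise disjoint intervals on each coordinate axis. Its \emph{cells} are the
$N^n$ resulting boxes.
\end{definition}

\begin{lemma}\label{L:grid}
For every definable family $(\chi_e)$ of colorings of $K^n$ there is
$N\in\mathbb N$ such that each $\chi_e$ is constant on some cell of each
$N$-grid.
\end{lemma}
\begin{proof}
Let $n=1$. By Fact \ref{F:wom}(1) there is $N$ such that, for each $e$, we can
partition $K$ into at most $N$ convex pieces on which $\chi_e$ is constant. An
interval which is not contained in a piece meets two consecutive pieces, and
two disjoint intervals cannot both meet the same two pieces. So among $N$
pairwise disjoint intervals, one is contained in a piece.

Now let the $\chi_e$ color $K^n\times K$. By induction, choose $N_0$ for the
family $\chi_e(-,c)$, indexed by $(e,c)$. Given $e$ and an $N_0$-grid in $K^n$
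with cells $Q_1,Q_2,\dots$, color $c\in K$ by the pair $(i,s)$, where $Q_i$ is
the first cell on which $\chi_e(-,c)$ is constant and $s$ is its value there.
As $e$ and the endpoints of the grid vary, we obtain a definable family of
colorings of $K$. Choose $N\geq N_0$ for this family, by the case $n=1$.

Given an $N$-grid in $K^{n+1}$, keep $N_0$ intervals on each of the first $n$
axes. Some interval $U$ on the last axis then has a single color $(i,s)$, and
$\chi_e$ is constant on $Q_i\times U$.
\end{proof}

\subsection{Slopes of secants}

\begin{lemma}\label{L:secants}
For every definable family of functions $K\to K$ there is $N\in\mathbb N$ with
the following property. If $g$ belongs to the family, $J_1,\dots,J_N$ are
pairwise disjoint intervals, and $U_1,\dots,U_N$ are pairwise disjoint
intervals, then $S_g(J_i)\cap U_j=\emptyset$ for some $i,j$.
\end{lemma}
\begin{proof}
The line of slope $c$ through $(x,g(x))$ meets the graph of $g$ over the set
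\[
L(x,c)=\{z\in K: g(z)-cz=g(x)-cx\}.
\]
Put $k(x,c)=0$ if $[x,y]\sub L(x,c)$ for some $y>x$. Otherwise, number the
convex components of $L(x,c)$ as $1,2,\dots$ from left to right, and let
$k(x,c)$ be the number of the one containing $x$. By Fact \ref{F:wom}(1),
these numbers are bounded independently of $g$, $x$ and $c$. So, as $g$
varies, the maps $(x,c)\mapsto (k(x,c),k(x,-c))$ form a definable family of
colorings of $K^2$.

Take $N$ from Lemma \ref{L:grid}. Then there are $i,j$ such that $k$ is
constant on $J_i\times U$, for each of $U=U_j$ and $U=-U_j$. The constant is
not $0$, because for a fixed $x$ at most one $c$ satisfies $k(x,c)=0$.

Suppose that $x<y$ lie in $J_i$ and $c=m_g(x,y)\in U$. Then $L(x,c)=L(y,c)$.
Since $k(x,c)=k(y,c)\neq 0$, the points $x$ and $y$ lie in the same convex
component of this set. But then $[x,y]\sub L(x,c)$, so $k(x,c)=0$, a
contradiction.
\end{proof}

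\section{Generic Differentiability}

\subsection{Difference quotients}

\textbf{In this subsection $f:K\to K$ is a definable function, $m=m_f$, and
$g_h(x)=m(x,x+h)$ for $h>0$.} We carry out the three steps described in the
introduction.

\begin{lemma}\label{L:bounded}
Every interval $I$ contains an interval $J$ such that $S_f(J)$ is bounded.
\end{lemma}
\begin{proof}
Take $N$ from Lemma \ref{L:secants} for the single function $f$, and pairwise
disjoint intervals $J_1,\dots,J_N\sub I$. If all the symmetric sets $S_f(J_i)$
are unbounded, then by Fact \ref{F:wom}(2) they all contain a common ray
$(b,\infty)$. Any $N$ pairwise disjoint intervals $U_j$ in this ray contradict
the choice of $N$.
\end{proof}

\begin{lemma}\label{L:equi}
For every interval $I$ and every $\epsilon$ there are an interval $J\sub I$
and a point $a\in I$ such that, for all small $h$,
\begin{equation}\label{eq:equi}
|g_h(x)-g_h(a)|<\epsilon\quad\text{for all }x\in J.
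\end{equation}
\end{lemma}
\begin{proof}
Replace $I$ by the left half of an interval given by Lemma \ref{L:bounded}.
There is then $M>\epsilon$ in $K$ such that $|g_h|\leq M$ on $I$ for all small
$h$. Take $N$ from Lemma \ref{L:secants} for the family $(g_h)_{h>0}$, and
choose $N$ pairwise disjoint intervals $J_i=[a_i,a_i+2d]\sub I$. For
$1\leq j\leq N$ put
\[
d_j=\Big(\frac{\epsilon}{5M}\Big)^j d,\qquad
U_j=\Big[\frac{\epsilon}{2d_j},\ \frac{2M}{d_j}\Big].
\]
The $U_j$ are pairwise disjoint, since $U_{j+1}$ begins at $5M/(2d_j)$. Hence
for every $h$ there is a pair $(i,j)$ with $S_{g_h}(J_i)\cap U_j=\emptyset$.
By Fact \ref{F:wom}(2), a single pair $(i,j)$ works for all small $h$.

Let $a=a_i$ and $J=[a+d_j,a+2d_j]\sub J_i$. For all small $h$ and all
$x\in J$, the element
\[
\frac{|g_h(x)-g_h(a)|}{x-a}\in S_{g_h}(J_i)
\]
is at most $2M/d_j$ and does not lie in $U_j$. It is therefore less than
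$\epsilon/(2d_j)$. As $x-a\leq 2d_j$, this gives \eqref{eq:equi}.
\end{proof}

\begin{proposition}\label{P:slopes}
For every interval $I$ and every $\epsilon$ there are an interval $I'\sub I$
and $c\in K$ such that $|m(x,y)-c|<3\epsilon$ for all distinct $x,y\in I'$.
\end{proposition}
\begin{proof}
Let $J$ and $a$ be as in Lemma \ref{L:equi}, and put
$U(h)=[g_h(a)-\epsilon,\ g_h(a)+\epsilon]$. Take $N$ from Lemma
\ref{L:secants} for $f$. Choose $N$ pairwise disjoint intervals
$J_i=[x_i,x_i+\delta]\sub J$, with $\delta$ so small that \eqref{eq:equi}
holds for all $h<\delta$. Then
\[
g_h(x_i)\in S_f(J_i)\cap U(h)\quad\text{for all $i$ and all }h<\delta.
\]
By the choice of $N$, no $N$ of the intervals $U(h)$, $h<\delta$, are pairwise
disjoint. So there is a finite maximal pairwise disjoint collection of them,
and every $U(h)$ with $h<\delta$ meets a member of this collection. By Fact
\ref{F:wom}(2), there is $\eta\leq\delta$ such that a single member meets
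$U(h)$ for all $h<\eta$.

Let $c$ be the midpoint of that member. For $h<\eta$ we have
$|g_h(a)-c|\leq 2\epsilon$, and hence $|m(x,x+h)-c|<3\epsilon$ for all
$x\in J$. Any interval $I'\sub J$ of length less than $\eta$ is as required.
\end{proof}

\subsection{Generic nv-differentiability}\label{ss:main}

Theorem \ref{T:intro} follows from the next statement by setting $x=a$.

\begin{theorem}\label{T:main}
Let $f$ be a definable partial function from $K$ to $K$. For all but finitely
many $a\in\dom(f)$, the limit
\[
\lim_{\substack{(x,y)\to(a,a)\\ x\neq y}}\frac{f(y)-f(x)}{y-x}
\]
exists and belongs to $\Knv$.
\end{theorem}
\begin{proof}
All but finitely many points of $\dom(f)$ are interior, so we may extend $f$
by zero and assume that it is total. Write $m=m_f$. Call $a\in K$
\emph{$\epsilon$-good} if there is $c\in K$ such that $|m(x,y)-c|<\epsilon$
for all distinct $x,y$ in some neighborhood of $a$. Let $E_\epsilon$ be the
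set of points which are not $\epsilon$-good.

The sets $E_\epsilon$ form a definable family, and by Proposition
\ref{P:slopes} none of them contains an interval. By Fact \ref{F:wom}(1) they
are finite, of bounded size. As they are linearly ordered by inclusion, their
union is finite.

Fix $a$ outside this union, and consider the definable cut
\[
C=\{t\in K:\text{for some $t'>t$, we have $m(x,y)>t'$ for all distinct $x,y$
near $a$}\}.
\]
Given $\epsilon$, let $c$ witness that $a$ is $\epsilon$-good. Then
\[
(-\infty,c-\epsilon)\sub C\sub(-\infty,c+\epsilon).
\]
In particular $C+3\epsilon\neq C$. As $\epsilon$ was arbitrary, $C\in\Knv$.
The same inclusions now say that $|C-c|\leq\epsilon$ in $\widehat K$, so
$|m(x,y)-C|<2\epsilon$ for all distinct $x,y$ near $a$. Thus $C$ is the
required limit.
\end{proof}

\subsection{Functions of several variables}

To pass to several variables we need one more consequence of Lemma
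\ref{L:grid}.

\begin{lemma}\label{L:union}
Let $(X_t)_{t>0}$ be a definable family of subsets of $K^n$, with
$X_t\sub X_s$ whenever $s<t$. If $\bigcup_t X_t$ meets every sub-box of a box
$Q$, then some $X_t$ contains a sub-box of $Q$.
\end{lemma}
\begin{proof}
Take $N$ from Lemma \ref{L:grid} for the characteristic functions of the
$X_t$, and fix an $N$-grid inside $Q$. For small $t$ the set $X_t$ meets every
cell, and so it contains one.
\end{proof}

We write $\|x\|=\sum_i|x_i|$. An $A$-generic point of an open subset of $K^n$
lies in no $A$-definable set with empty interior, so the next theorem applies
at every such point.

\begin{theorem}\label{T:several}
Let $f:V\to K$ be $A$-definable, with $V\sub K^n$ open. There is an
$A$-definable set $E$ with empty interior such that, for every
$a\in V\setminus E$, there are $C_1,\dots,C_n\in\Knv$ with
\[
\lim_{\substack{(x,y)\to(a,a)\\ x\neq y}}
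\frac{f(y)-f(x)-\sum_i C_i(y_i-x_i)}{\|y-x\|}=0.
\]
\end{theorem}
\begin{proof}
Extend $f$ by zero to $K^n$, and let $v_1,\dots,v_n$ be the standard basis.
For a definable $g:K^n\to K$ put $\Delta_i^hg(x)=(g(x+hv_i)-g(x))/h$. The
\emph{$i$-slopes} of $g$ on a box $Q$ are the values $\Delta_i^hg(x)$ with
$x,x+hv_i\in Q$. If, for each $i$, they lie within $\rho$ of
$c_i\in\widehat K$, then changing one coordinate at a time gives
\begin{equation}\label{eq:telescope}
\Big|g(y)-g(x)-\sum_i c_i(y_i-x_i)\Big|\leq\rho\,\|y-x\|
\quad\text{for all }x,y\in Q.
\end{equation}

Given $g$, $i$ and $\epsilon$, let $X_t$ be the set of $x\in K^n$ such that
\begin{equation}\label{eq:uniform}
|\Delta_i^hg(x)|\leq 1/t\quad\text{and}\quad
|\Delta_i^hg(x)-\Delta_i^{h'}g(x)|\leq\epsilon
\quad\text{for all }h,h'\in(0,t].
\end{equation}
By Theorem \ref{T:main}, $\bigcup_tX_t$ contains all but finitely many points
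of every line parallel to $v_i$. By Lemma \ref{L:union}, every box has a
sub-box on which \eqref{eq:uniform} holds with a single $t$, and we may take
its sides shorter than $t$. Do this for $i=1,\dots,n$ in turn, and apply
\eqref{eq:telescope} with all $c_i=0$. We find that every definable $g$ is
Lipschitz on some sub-box of any given box.

Now fix $i$ and $\epsilon$, and start from any box. Pass to a sub-box, with
sides shorter than $t$, on which \eqref{eq:uniform} holds for $g=f$. The
definable function $\Delta_i^tf$ is Lipschitz on a further sub-box, so on a
still smaller one it stays within $\epsilon$ of some $c_i\in K$. On that box
the $i$-slopes of $f$ lie within $2\epsilon$ of $c_i$. Repeating this for each
$i$, we reach a box on which the $i$-slopes of $f$ lie within $2\epsilon$ of
an element of $K$, for every $i$. Call such a box \emph{$\epsilon$-good}.

Let $E_\epsilon$ be the set of points which are interior to no
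$\epsilon$-good box. We have shown that $E_\epsilon$ contains no box. By Lemma
\ref{L:union}, neither does the $A$-definable set
$E=\bigcup_\epsilon E_\epsilon$. Let $a\in V\setminus E$. The last paragraph
of the proof of Theorem \ref{T:main}, with $i$-slopes in place of $m(x,y)$,
shows that the $i$-slopes of $f$ on boxes shrinking to $a$ converge to some
$C_i\in\Knv$. We conclude by \eqref{eq:telescope}, with $c_i=C_i$.
\end{proof}

\appendix
\section{The exchange property}

Exchange was not used above, but it too follows quickly from Lemma
\ref{L:secants}. The observation that its failure produces arbitrarily small
slopes is taken from the proof of \cite[Theorem 4.3]{AHHJP}, where it is
traced to \cite[Lemma A.15]{Joh}.

\begin{theorem}[Johnson \cite{Joh}]
A definable function $f:K\to K$ has only finitely many infinite fibers.
Consequently, $\acl$ has the exchange property in $\CK$.
\end{theorem}
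\begin{proof}
Let $Z$ be the set of points near which $f$ is constant. Every infinite fiber
meets $Z$, so it suffices to show that $f(Z)$ is finite. Suppose not, and take
$N$ from Lemma \ref{L:secants} for $f$. By Fact \ref{F:wom}(1) there is
$r\geq 2$ such that, for every interval $J$, the set $f(Z\cap J)$ is infinite
as soon as it has $r$ elements. Choose $Nr$ points of $Z$ with distinct
images, and divide them into $N$ consecutive blocks of size $r$. The blocks
span pairwise disjoint intervals $J_i$, and each $f(Z\cap J_i)$ contains an
interval.

Fix $i$, and choose $a\in Z\cap J_i$ with $f(a)$ in that interval. Then
$|f(y)-f(a)|$ takes arbitrarily small positive values for $y\in J_i$. The
points $y$ with $f(y)\neq f(a)$ are bounded away from $a$, since $a\in Z$. So
$S_f(J_i)$ has arbitrarily small positive elements. By Fact \ref{F:wom}(2),
all the $S_f(J_i)$ contain a common set $(0,\delta)$, contradicting the choice
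of $N$.

For exchange, recall that $\acl=\dcl$ in an ordered structure. If
$b\in\dcl(Aa)\setminus\dcl(A)$, write $b=f(a)$ with $f:K\to K$ definable over
$A$. The finite $A$-definable set $f(Z)$ does not contain $b$. So $f^{-1}(b)$
is finite, and $a\in\acl(Ab)$.
\end{proof}

\end{document}
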